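\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,top=2.5cm,right=2.5cm,bottom=2cm]{geometry}
\newtheorem{result}{Result}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\begin{document}
\begin{center}
{\large\bf Determination of the pre-factors in the logarithmic corrected entropy-area relation from the stability of Horndeski cosmologies}\\
\vspace{5mm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In this paper, we determine which values of the pre-factors in $S=A/4G+\alpha\ln(A/4G)+4G\beta/A$ allow a stable hot universe. Ahmed and Alamri argued for $\alpha=\beta=0$ from the background behavior of two empirical scale factors. We assume no scale factor, and study the perturbations in every Horndeski theory that reproduces the entropy-corrected Friedmann equations, spatial curvature included, with a non-degenerate homogeneous scalar. We find that such a theory can exist only for two families of entropies, one of which is the relation above. For this relation, the tensor and scalar propagation speeds obey an exact sum rule. It follows that a radiation era can be stable at arbitrarily high density if and only if $\beta=0$ and $\alpha\geq0$, and that any stiffer early equation of state forces $\alpha=\beta=0$. For $\alpha>0$ we construct a theory with a non-vanishing scalar kinetic term, no ghost, no gradient instability and subluminal speeds from the big bang to the final accelerating epoch.
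\end{abstract}

\section{Introduction and motivation}

The accelerated expansion of the universe \cite{riess,perl} has encouraged many attempts to modify gravity on cosmological scales. One of them starts from horizon thermodynamics. A horizon carries an entropy and a temperature \cite{bek,hawk}, and the Clausius relation turns the area law into the Einstein equations \cite{jac} or, at the apparent horizon, into the Friedmann equations \cite{caikim}. Quantum effects suggest replacing the area law by
\begin{equation}\label{ent}
S=\frac{A}{4G}+\alpha\ln\frac{A}{4G}+\beta\,\frac{4G}{A},
\end{equation}
and the corresponding Friedmann equations were derived by Cai, Cao and Hu \cite{cch}. The value of $\alpha$ depends on the microscopic calculation: $-\frac32$, $-\frac12$ and $0$ have all been proposed \cite{km,dl,medved}. A recent review of the cosmological applications is given in \cite{review}.

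Several authors have tried to fix the pre-factors cosmologically. The generalized second law gives a lower bound on $\alpha$ but, in the Clausius approach, no upper bound \cite{rp}. Nucleosynthesis bounds the coefficient of the leading correction only at the level of $10^{84}$ \cite{kmz}. Ahmed and Alamri \cite{aa1,aa2} inserted empirical scale factors into the corrected equations and examined $\rho$, $p/\rho$ and the energy conditions for sample parameters. They concluded that only $\alpha=\beta=0$ gives a stable flat universe with $p/\rho\leq1$. We shall see that their test does not in fact exclude $\alpha>0$.

Stability and causality concern perturbations, so a decisive test needs a covariant theory behind the Friedmann equations. The natural setting is the Horndeski class \cite{horn,kyy}, the most general scalar-tensor theory with second order field equations. The equations with $\beta=0$ appear in its four-dimensional Gauss-Bonnet members \cite{lupang,kob,fern}, and a cubic term arises from the next Lovelock order \cite{kob,alkac}. In the shift-symmetric Gauss-Bonnet theory the scalar kinetic term vanishes on the relevant branch \cite{kob}. This strong coupling persists for the whole Lovelock series, where tensor instabilities have also been found \cite{tsuji}. A kinetic term has recently been restored on de Sitter attractors by adding torsion \cite{qiu}. Similar Friedmann equations also follow from non-polynomial curvature actions \cite{bm}, which lie outside the Horndeski class. These stability studies concern particular actions, and leave open whether a pathology belongs to the action or to the entropy.

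The aim of the current work is to settle this question for the Horndeski class. The progress can be summarized in three points. First, we find which entropies the class can reproduce (Result \ref{R1}). Secondly, we obtain a sum rule for the propagation speeds that holds whichever action is used (Result \ref{R2}), and deduce from it the excluded values of $\alpha$ and $\beta$ (Result \ref{R3}). Thirdly, we show that the exclusion is sharp for radiation, by constructing a stable and subluminal cosmology with $\alpha>0$ (Result \ref{R4}). The equations, the results and their proofs are given in section 2, and the conclusion in section 3.

\section{Cosmological equations and solutions}

\subsection{Field equations and stability conditions}

We absorb $8\pi G$ into $\rho$, $p$ and the action, and include any cosmological constant in $\rho$. Put $\kappa=k/a^2$ and $x=H^2+\kappa$. The thermodynamic Friedmann equations for an entropy $S(A)$ are \cite{cch}
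\begin{equation}\label{fried}
3F(x)=\rho,\qquad 2F'(x)(\dot H-\kappa)=-(\rho+p),\qquad F'(x)=4G\,\frac{dS}{dA}\Big|_{A=4\pi/x}.
\end{equation}
For relation (\ref{ent}),
\begin{equation}\label{cubic}
F=x+f_2x^2+f_3x^3,\qquad f_2=\frac{\alpha G}{2\pi},\qquad f_3=-\frac{\beta G^2}{3\pi^2}.
\end{equation}
In a flat universe $1+p/\rho=\frac23\epsilon\,xF'/F$, where $\epsilon=-\dot H/H^2$. Consider the hybrid law $a\propto t^{\alpha_1}e^{\beta_1t}$ of \cite{aa2}, with $\beta_1>0$ and $\frac23\leq\alpha_1<1$, and take $\beta=0$ and any $\alpha>0$. Then $0<\epsilon<1/\alpha_1$ and $0<xF'/F<2$. Hence $\rho>0$ and $-1<p/\rho<1$ at all times, and the expansion passes from deceleration to acceleration. The background test therefore cannot select $\alpha=0$.

We take the Horndeski Lagrangian with minimally coupled matter,
\begin{align}
\mathcal L={}&G_2-G_3\Box\phi+G_4R+G_{4X}\big[(\Box\phi)^2-(\nabla\nabla\phi)^2\big]+G_5G^{\mu\nu}\nabla_\mu\nabla_\nu\phi\nonumber\\
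&-\tfrac16G_{5X}\big[(\Box\phi)^3-3\Box\phi(\nabla\nabla\phi)^2+2(\nabla\nabla\phi)^3\big],
\end{align}
where the $G_i$ are smooth functions of $\phi$ and $X=-(\nabla\phi)^2/2$. Subscripts denote partial derivatives. On an FRW background put $v=\dot\phi\neq0$ and $\delta=v\partial_v$. After integration by parts the Lagrangian is $a^3\ell$, with
\begin{equation}\label{ell}
\ell=\mathcal A+\mathcal BH-3g_0H^2-g_1H^3+\kappa(E+ZH),\qquad 3g_0=E-\delta E,\qquad 3g_1=-\delta Z.
\end{equation}
Here $\mathcal A,\mathcal B,E,Z$ are functions of $(\phi,v)$, given by
\begin{gather}
Z_v=6XG_{5X},\qquad E=6G_4-6XG_{5\phi}+vZ_\phi,\nonumber\\
\mathcal B=3(vG_3-\Gamma)-6vG_{4\phi},\qquad \mathcal A=G_2-v\Gamma_\phi,\qquad \Gamma_v=G_3 .\label{dict}
\end{gather}
These relations can be solved successively for $G_5,G_4,G_3,G_2$. Thus every $\ell$ of the form (\ref{ell}) comes from a Horndeski theory. The field equations, which agree with those listed in \cite{ak}, are
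\begin{gather}
\E\equiv H\ell_H+v\ell_v-\ell=-\rho,\qquad
\mathcal P\equiv\ell-H\ell_H-\tfrac23\kappa\ell_\kappa-\tfrac13\tfrac{d}{dt}\ell_H=-p,\nonumber\\
\tfrac{d}{dt}\ell_v+3H\ell_v=\ell_\phi .\label{scalar}
\end{gather}
The scalar equation (\ref{scalar}) implies $\dot\E+3H(\E+\mathcal P)=0$.

For the perturbations we use the following published results \cite{ak,dft}. Define
\begin{equation}\label{coef}
\G=g_0+g_1H,\qquad \F=\tfrac13(E-\dot Z),\qquad \Theta=-\tfrac16\E_H,\qquad \Sigma=\tfrac12(v\E_v+H\E_H),
\end{equation}
and note that $\ell_{HH}=-6\G$ and $\E_\kappa=-3\G$. On a flat background with perfect fluids, the fluid modes keep their usual speeds. The gravitational modes have positive kinetic terms if and only if
\begin{equation}\label{ghost}
\G>0,\qquad \G\Sigma+3\Theta^2>0,
\end{equation}
and their squared speeds are
\begin{equation}\label{speeds}
c_T^2=\frac{\F}{\G},\qquad
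c_S^2=\frac{H\G^2\Theta+2\G\Theta\dot\G-\G^2\dot\Theta-\Theta^2\F-\frac12\G^2(\rho+p)}{\G\,(\G\Sigma+3\Theta^2)} .
\end{equation}
In the notation of \cite{dft}, $(w_1,w_2,w_3,w_4)=(\G,2\Theta,3\Sigma,\F)$. We call a flat solution \emph{stable} if (\ref{ghost}) holds and $c_T^2,c_S^2>0$. We call it \emph{causal} if also $c_T^2,c_S^2\leq1$.

Equations (\ref{fried}) are meant to hold for any matter content and any curvature. We therefore ask the theory to have a branch of solutions with the same property.

\medskip\noindent\textbf{Definition.} A \emph{realization} of $F$ is a Horndeski theory together with a smooth function $V(\phi,H,\kappa)\neq0$, defined on an open set on which $H,x>0$, with the following property. Every history $(a(t),\phi(t))$ in this set with $\dot\phi=V$ satisfies the scalar equation and $\E=-3F(x)$. The realization is \emph{non-degenerate} where $\ell_{vv}\neq0$.
\medskip

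The second equation in (\ref{fried}) then follows from $\dot\E+3H(\E+\mathcal P)=0$. No shift symmetry is assumed. Attractors of shift-symmetric theories are the special case in which $V$ does not depend on $\phi$.

Let $j$ and $\Pi$ be the values of $\ell_v$ and $\ell_H$ at $v=V$. Since $\dot H$ is arbitrary, its coefficient in (\ref{scalar}) must vanish. Hence $j_H=0$, that is,
\begin{equation}\label{id1}
\ell_{vH}=-V_H\ell_{vv}.
\end{equation}
The rest of (\ref{scalar}) reads $Vj_\phi-2H\kappa j_\kappa+3Hj=\ell_\phi$. We differentiate this in $H$ and use $j_\phi=\ell_{v\phi}+\ell_{vv}V_\phi$, $\Pi_\phi=\ell_{H\phi}+\ell_{Hv}V_\phi$ and (\ref{id1}). The result is
\begin{equation}\label{id2}
\Pi_\phi=3j-2\kappa j_\kappa .
\end{equation}
We also have $\E_v=(V-HV_H)\ell_{vv}$ and $\E_H=-6H\G-VV_H\ell_{vv}$. Differentiating $\E=-3F$ along the branch, in $H$ and in $\kappa$, gives
\begin{equation}\label{id3}
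s\equiv F'-\G=\tfrac16V_H^2\,\ell_{vv}=-\tfrac13(V-HV_H)V_\kappa\,\ell_{vv}.
\end{equation}
Substitution in (\ref{coef}) yields
\begin{equation}\label{id4}
\G\Sigma+3\Theta^2=\tfrac{1}{12}V^2\big(6\G\ell_{vv}+\ell_{vH}^2\big)=\tfrac12V^2F'\,\ell_{vv}.
\end{equation}
A realization is thus automatically non-degenerate near any stable solution.

\subsection{The entropies that can be realized}

\begin{result}\label{R1}
Let $F$ be real analytic and not affine. If $F$ has a non-degenerate realization, then it is a polynomial of degree at most three either in $x$ or in $|x-x_0|^{1/2}$, for some constant $x_0$. Conversely, the function (\ref{cubic}) has a non-degenerate realization for every $\alpha$ and $\beta$.
\end{result}

\begin{proof}[Proof of the first statement]
We work locally, where $F''\neq0$. First we show that $V_H\neq0$. If $V_H=0$ at a point, then (\ref{id3}) gives $V_\kappa=0$ and $s_\kappa=0$ there. But $s_\kappa=F''-\G_vV_\kappa=F''$, which is a contradiction. We may therefore define
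\begin{equation}
\nu=V/V_H,\qquad h=H-\nu .
\end{equation}
Equation (\ref{id3}) becomes $2hV_\kappa=V_H$, so $h\neq0$ and $V_\kappa\neq0$.

Fix $\phi$ and use $(v,H)$ as coordinates on the branch. Then $x_H=2H-V_H/V_\kappa=2\nu$ and $vx_v=V/V_\kappa=2\nu h$. In terms of $y=1/V_H$ and $b=vh$, these relations read
\begin{equation}\label{contact}
H=yv+b/v,\qquad d(x-y^2v^2)=2y\,db .
\end{equation}
In particular $dy\wedge db=0$. From (\ref{ell}), the equation $\E=-3F$ has the form
\[
F(x)=\G x+Q_0(v)+Q_1(v)H+\delta g_0\,H^2+\tfrac13(\delta g_1-g_1)H^3 .
\]
Two derivatives in $H$ at fixed $v$ give
\begin{equation}\label{key}
2\nu^2F''+\tfrac12s\,x_{HH}=2\nu g_1+\delta g_0+(\delta g_1-g_1)H .
\end{equation}

\emph{Case A: $y_H\neq0$ somewhere.} Use $(y,v)$ as coordinates. By (\ref{contact}), $b$ and $x-y^2v^2$ depend only on $y$. Put $\Omega=v^2+b'(y)=vH_y\neq0$. Then $x_y=2y\Omega$ and $x_{HH}=2v^2/\Omega$. At fixed $y$ we have $\delta H=2\nu-H$ and $\delta x=2\nu^2$. Applying $\delta$ to $s=F'-g_0-g_1H$ and using (\ref{key}), we find $\delta s=-v^2s/\Omega$. Therefore
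\[
s=\psi(y)\,|\Omega|^{-1/2},\qquad \psi\neq0 .
\]
Next, $s_y=2y\Omega F''-g_1\Omega/v$. Eliminating $F''$ from (\ref{key}) leaves
\begin{equation}\label{rank}
|\Omega|^{-1/2}\left[\frac{(y\psi)'}{\Omega}-\frac{y\psi\,b''}{2\Omega^2}\right]
=\frac{\delta g_0}{v^2}+y\,\frac{\delta g_1}{v}+b(y)\,\frac{\delta g_1-g_1}{v^3}.
\end{equation}
As $y$ varies, the right side stays in a space of functions of $v$ of dimension at most three. Suppose that $b''\neq0$ on an interval, and choose four values $y_i$ in it. The four left sides are analytic in $v^2$, and their continuations blow up at the four distinct points $v^2=-b'(y_i)$. They are therefore linearly independent, which is impossible.

Hence $b''=0$, and (\ref{rank}) shows that $y\psi$ is quadratic in $y$. Also $x=x_0+y^2\Omega$, with $\Omega$ independent of $y$. At fixed $v$, the function $F'=g_0+g_1H+s$ is then a linear combination of $y^{-1}$, $1$ and $y$. So $F$ is cubic in $|x-x_0|^{1/2}$.

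\emph{Case B: $y_H\equiv0$.} Now $b_H=v\neq0$, so $dy\wedge db=0$ makes $y$ constant. By (\ref{contact}),
\begin{equation}\label{line}
x=2\nu H-\nu^2+K,\qquad\text{or equivalently}\qquad h^2+\kappa=K,
\end{equation}
where $K$ depends only on $\phi$. Thus $x$ is affine in $H$ at fixed $v$, and (\ref{key}) shows that $F''$ is affine in $x$.

In both cases, analyticity extends the local form of $F$ to its whole interval.
\end{proof}

The cubic polynomials are exactly the functions produced by (\ref{ent}), up to a cosmological constant and the normalization of $G$. There is no non-degenerate realization of the Barrow entropy with $0<\Delta<1$ ($F'\propto x^{-\Delta/2}$), the R\'enyi entropy ($F'=x/(x+c)$) or the Kaniadakis entropy ($F'=\cosh(c/x)$). There is also none for (\ref{ent}) with an added term in $A^{-2}$.

\begin{proof}[Proof of the converse]
Call the scalar $\chi$, and put
\[
\nu=\dot\chi,\qquad h=H-\nu,\qquad K=e^{-2\chi},\qquad \zeta=\nu^2-K,\qquad Y=h^2+\kappa-K .
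\]
For an arbitrary smooth function $f(\chi)$, take
\begin{equation}\label{model}
\ell=3\big[\kappa-H^2+f_2\,\ell^{(2)}+f_3\,\ell^{(3)}+\ell^{(f)}\big],
\end{equation}
where
\begin{align*}
\ell^{(2)}={}&\tfrac13(h^4-H^4)+2\kappa(h^2-H^2+K)-2Kh^2-K^2,\\
\ell^{(3)}={}&\kappa\big[4\nu H(3K-\nu^2)+3\nu^4-18K\nu^2-9K^2\big]-4\nu\zeta H^3+9\zeta^2H^2\\
&-\big(\tfrac{36}{5}\nu^5-24K\nu^3+36K^2\nu\big)H+2\nu^6-10K\nu^4+30K^2\nu^2+10K^3,\\
\ell^{(f)}={}&fK(h^2-\kappa+K)-f'\nu h\big(\tfrac13h^2+\kappa-K\big).
\end{align*}
Each piece has the form (\ref{ell}), and
\[
-\tfrac13\E=x+f_2(x^2-Y^2)+f_3\big[(x-Y)^3+3\zeta(4\nu H-3\zeta)Y\big]+(f'\nu h-fK)Y .
\]
Choose the branch $V=H-\sqrt{K-\kappa}>0$. On it $Y=0$, so $\E=-3F$. The derivatives on the branch are
\begin{align*}
\ell^{(2)}_\nu&=\tfrac83h^3, & \ell^{(2)}_\chi&=8Kh^2,\\
\ell^{(3)}_\nu&=-8Kh(h^2+3K), & \ell^{(3)}_\chi&=16K\nu h(h^2+3K)-72K^2h^2-24K^3,\\
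\ell^{(f)}_\nu&=\tfrac23f'h^3-2fKh, & \ell^{(f)}_\chi&=\tfrac23f''\nu h^3+2f'Kh(h-\nu)-2fK(2h^2+K).
\end{align*}
Since $\dot h=K-Hh$ and $\dot K=-2\nu K$ there, each line satisfies (\ref{scalar}). Finally,
\begin{equation}\label{smodel}
\tfrac16\ell_{\nu\nu}=s=fK-f'\nu h+12f_3(\nu h+K)^2 .
\end{equation}
This is nonzero for $f=0$ if $f_3\neq0$, and for $f=1$ if $f_3=0$.
\end{proof}

For $\beta=0$, a covariant form of (\ref{model}) is
\begin{align}
\mathcal L={}&\tfrac12R+\tfrac12f_2\big[\chi\mathcal L_{GB}+4G^{\mu\nu}\nabla_\mu\chi\nabla_\nu\chi+8X\Box\chi+8X^2+2KR-24KX-6K^2\big]\nonumber\\
&+\tfrac18f(\chi)K^2\big(\tilde{\mathcal L}_{GB}-4\tilde R+24\big).\label{cov}
\end{align}
Here $\mathcal L_{GB}$ is the Gauss-Bonnet invariant, and tildes refer to the metric $e^{-2\chi}g_{\mu\nu}$. The first line is the known Kaluza-Klein limit with a curved internal space \cite{lupang,kob}, and $\ell^{(3)}$ is its cubic analogue. The second line is the MacDowell-Mansouri density \cite{mm} multiplied by a free function. It reduces to $3fY(\dot h+Hh-K)$, a product of two factors that vanish on the branch, so it changes the perturbations without changing the background. For constant $f$ it is the conformal stealth of \cite{stealth}, and (\ref{cov}) is then among the theories of \cite{fern}.

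\subsection{The propagation speeds}

From now on $F$ is given by (\ref{cubic}), and the realization is arbitrary. On a flat solution define
\begin{equation}
m=F'(H^2),\qquad \sigma=\frac sm,\qquad \mu=1+\frac{\dot m}{Hm},\qquad \lambda=-\frac{\dot h}{\nu h}.
\end{equation}
The quantity $\mu$ is fixed by the entropy and the matter alone. The theory enters only through $\sigma$ and $\lambda$.

\begin{result}\label{R2}
On a flat solution of any non-degenerate realization, at times when $F''$, $m$ and $\G$ are nonzero,
\begin{gather}
\F=\mu m-\frac1a\frac{d}{dt}\Big(\frac{as}{h}\Big),\label{FT}\\
c_T^2+3\sigma c_S^2=(1+\sigma)\mu+2\lambda\sigma .\label{sum}
\end{gather}
Moreover, whenever $\lambda\neq1$,
\begin{equation}\label{rigid}
\frac sh=2(1-\lambda)\,\nu F''(h^2)+12f_3\,\nu^2h .
\end{equation}
\end{result}

\begin{proof}
Case A cannot occur for a polynomial with $F''\neq0$. So (\ref{line}) holds, and $V_H$ depends locally only on $\phi$. The redefinition $d\chi=d\phi/V_H$ preserves the form (\ref{ell}) and the quantities (\ref{coef}). After it we have
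\[
V=\nu,\qquad V_H=1,\qquad V_\kappa=\frac{1}{2h},\qquad \ell_{\nu\nu}=-\ell_{\nu H}=6s ,
\]
and therefore
\begin{equation}\label{three}
\Pi_H=-6F',\qquad \Pi_\kappa=Z-\frac{3s}{h},\qquad j_\kappa=E_\nu+HZ_\nu+\frac{3s}{h}.
\end{equation}
The $\kappa$-derivative of (\ref{id2}) is
\begin{equation}\label{id5}
\Pi_{\kappa\chi}=j_\kappa-2\kappa j_{\kappa\kappa}.
\end{equation}

\emph{The tensor coefficient.} Differentiating $\ell-H\Pi-\nu j=3F$ in $\kappa$ along the branch gives $E+HZ-H\Pi_\kappa-\nu j_\kappa=3F'$. Hence $E=3F'-3Hs/h+\nu j_\kappa$. At $\kappa=0$, equations (\ref{three}) and (\ref{id5}) give $\dot Z=-6F''\dot H+\nu j_\kappa+3\frac{d}{dt}(s/h)$. Since $\mu m=F'+2F''\dot H$, subtracting these proves (\ref{FT}).

\emph{The sum rule.} We have $\Theta=Hm-hs=H\G+\nu s=h\G+\nu m$, and (\ref{id4}) becomes $\G\Sigma+3\Theta^2=3\nu^2sm$. By (\ref{FT}), $\dot s=h(\mu m-\F)-(H+\lambda\nu)s$. It follows that
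\begin{align*}
\dot\G&=\nu\mu m+h\F-H\G+\lambda\nu s,\\
\dot\Theta-m\dot H&=\nu(H+h)\mu m+h^2\F-H\Theta+2\lambda\nu hs .
\end{align*}
Insert these and $\rho+p=-2m\dot H$ in the numerator of $c_S^2$ in (\ref{speeds}). The terms in $H\G^2\Theta$ cancel, and the rest is
\[
-(\Theta-h\G)^2\F+2\lambda\nu s\G(\Theta-h\G)+\nu\mu m\G\big[2\Theta-(H+h)\G\big]
=\nu^2m\G\big[-mc_T^2+2\lambda s+\mu(m+s)\big].
\]
Dividing by $3\nu^2sm\G$ proves (\ref{sum}).

\emph{The restriction for $\lambda\neq1$.} With (\ref{line}), equation (\ref{key}) is an identity between affine functions of $H$. Equating coefficients and integrating in $\nu$ gives
\[
g_1=12f_3\nu^3+c_1\nu,\qquad g_0=c_0+\big(F''(K)-c_1\big)\nu^2-9f_3\nu^4,\qquad Z=Z_0-12f_3\nu^3-3c_1\nu,
\]
where $c_0,c_1,Z_0$ are functions of $\chi$. Consequently
\begin{equation}\label{sform}
s=s_0+s_1\nu h+12f_3\nu^2h^2,\qquad s_0=F'(K)-c_0,\qquad s_1=2F''(K)-c_1 .
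\end{equation}
Since $j$ depends only on $(\chi,\kappa)$, equations (\ref{three}) become
\begin{align*}
j_\kappa&=3s_0/h+j_0(\chi)-3c_1h,\\
\Pi_\kappa&=Z_0-12f_3H^3-6HF''(\kappa)-24f_3h^3+6F''(K)h-3s_0/h .
\end{align*}
Using $h_\kappa=-1/2h$ and $h_\chi=K'/2h$, we can write (\ref{id5}) as
\[
Z_0'+\frac{3F''(K)K'-3s_0'}{h}+\frac{3s_0K'}{2h^3}=j_0+\frac{6s_0-3Kc_1}{h}-\frac{3Ks_0}{h^3}.
\]
At fixed $\chi$, the variable $h$ ranges over an interval as $\kappa$ varies. Therefore
\[
s_0(K'+2K)=0,\qquad s_0'+2s_0=F''(K)(K'+2K)-Ks_1 .
\]
On a flat solution $K=h^2\neq0$ and $\lambda=-K'/2K$. If $\lambda\neq1$ at some value of $\chi$, then $s_0$ vanishes in a neighborhood of that value, and so $s_1=2(1-\lambda)F''(K)$. Substituting in (\ref{sform}) proves (\ref{rigid}).
\end{proof}

\subsection{The excluded values of the pre-factors}

The sum rule shows that stability with $\lambda=1$ requires $\mu>-1$. Below this value a theory must use $\lambda>1$, and then it has no freedom left in $s$. We now show that this escape fails. The second step of the proof integrates a gradient stability condition, as in the no-go theorems for non-singular cosmologies \cite{lmr,kobnogo}.

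\begin{result}\label{R3}
Consider a flat expanding solution of (\ref{fried}) and (\ref{cubic}) with $\rho\to\infty$ and $p/\rho\to w$ as $a\to0$. Suppose that it is stable for all sufficiently small $a$ in some realization. If $w>0$, then $\beta=0$ and $\alpha\geq0$. If $w>\frac13$, then $\alpha=\beta=0$.
\end{result}

\begin{proof}
Since $3F(H^2)\to\infty$, the leading coefficient of $F$ is positive. This excludes $\beta>0$, and also $\alpha<0$ when $\beta=0$. Let $n$ be the degree of $F$. It remains to exclude $n=3$ with $w>0$, and $n=2$ with $w>\frac13$.

As $a\to0$ we have $H\to\infty$ and $\epsilon\to\epsilon_0=3(1+w)/2n$. In both cases $(n-1)\epsilon_0>1$, so
\begin{equation}\label{limits}
\mu\to1-2(n-1)\epsilon_0<-1,\qquad \mu+\epsilon\to1-(2n-3)\epsilon_0<0 .
\end{equation}
All statements below refer to sufficiently small $a$. There $m>0$ and $F''(H^2)>0$, and (\ref{ghost}) gives $0<\sigma<1$. Put $N=\ln a$.

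\emph{Step 1.} The left side of (\ref{sum}) is positive and $\mu<-1$. Hence $2\lambda\sigma>1+\sigma>2\sigma$. Thus $\lambda>1$, and (\ref{rigid}) applies.

\emph{Step 2.} We have $d\ln(am/H)/dN=\mu+\epsilon$, so $am/H\to\infty$ as $N\to-\infty$. By (\ref{FT}) and $\F>0$,
\[
\frac{d}{dN}\Big[a\Big(\frac sh-\frac mH\Big)\Big]=-\frac aH(\F+\epsilon m)<-\epsilon\,\frac{am}{H}.
\]
Integrating towards the past shows that the square bracket tends to $+\infty$. Hence $s/h>m/H$. Together with $0<s<m$, this gives $0<h<H$ and $\nu>0$.

\emph{Step 3.} On $0<h<H$ we have $12f_3\nu^2h\leq\frac{16}{9}f_3H^3$. This is smaller than $m/H$, because either $f_3=0$ or $m/H\sim3f_3H^3$. So the first term on the right of (\ref{rigid}) is positive. As $\lambda>1$ and $\nu>0$, it follows that $F''(h^2)<0$.

For $n=2$ this is impossible, since $F''=2f_2>0$. For $n=3$ it makes $h$ bounded, so that $h/H\to0$. But then
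\[
\frac{d\ln h}{dN}=-\lambda\Big(1-\frac hH\Big)<-\frac12 ,
\]
and $h$ is unbounded as $N\to-\infty$. This is a contradiction.
\end{proof}

\subsection{A stable and causal universe with $\alpha>0$}

For $\beta=0$, $\alpha>0$ and pure radiation, $\mu$ approaches $-1$ from above at high density. This borderline case turns out to be allowed. Take
\begin{equation}\label{matter}
\rho=\rho_ra^{-4}+\rho_ma^{-3}+\rho_\Lambda,\qquad \rho_r>0,\quad\rho_m\geq0,\quad\rho_\Lambda>0 .
\end{equation}
Let $\rho_{eq}=\rho_m^4/(8\pi G\rho_r^3)$ be the radiation density, in ordinary units, at matter-radiation equality.

\begin{result}\label{R4}
Let $\beta=0$, $\alpha>0$ and $\alpha G^2\rho_{eq}\leq10^{-4}$. There is a smooth function $f(\chi)$ for which the flat expanding solution of (\ref{fried}) and (\ref{matter}) is a stable and causal solution of the theory (\ref{cov}) for all $0<a<\infty$. On this solution $0<c_T^2=c_S^2<1$.
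\end{result}

The restriction on $\alpha$ is empty when $\rho_m=0$. In our universe $G^2\rho_{eq}<10^{-110}$.

\begin{proof}
\emph{The background.} Put $U=a^2m$. Since $m^2=1+\frac43f_2\rho$,
\[
U^2=u_0+u_1a+u_4a^4,\qquad u_0=\tfrac43f_2\rho_r,\quad u_1=\tfrac43f_2\rho_m,\quad u_4=1+\tfrac43f_2\rho_\Lambda .
\]
The hypothesis gives $u_1^4/u_0^3=\frac{16}{3}\alpha G^2\rho_{eq}<\frac1{864}$. The quantity $z=1+\mu=d\ln U/dN$ lies in $(0,2)$ and tends to $0$ as $a\to0$. It obeys
\[
z_N=z(\bar n-2z),\qquad \bar n=\frac{u_1a+16u_4a^4}{u_1a+4u_4a^4}>1 .
\]
If $u_1a\leq2u_4a^4$, then $\bar n\geq3$. Otherwise $(u_1a)^3<u_1^4/2u_4<(u_0/12)^3$, so that $z<3u_1a/2u_0<\frac18$. In both cases,
\begin{equation}\label{zgrow}
z_N>\tfrac34z\qquad\text{whenever } z<1 .
\end{equation}

\emph{The scalar.} The function $(aH)^2=(U-a^2)/2f_2$ is positive, has a positive limit as $a\to0$, and diverges as $a\to\infty$. It therefore has a positive lower bound. Conformal time $\eta$ is bounded above because $\rho_\Lambda>0$. Hence we can choose a constant $\eta_0$ so large that
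\[
h=e^{-\chi}=\frac{1}{a(\eta_0-\eta)}\qquad\text{satisfies}\qquad 0<\theta\equiv\frac hH\leq\frac18
\]
at all times. Then $\dot\chi=H-h>0$. So this history lies on the branch $Y=0$, it has $\lambda=1$, and $\chi$ is monotonic.

By (\ref{smodel}), $s=h^2f-h\dot f$ along the history. For any prescribed smooth $\sigma(N)$ this is a regular linear equation for $f$, and its solution can be expressed as a function of $\chi$. It remains to choose $\sigma$.

\emph{The choice of $\sigma$.} Put $D=(1-\sigma)/(1+\sigma)$ and
\[
c^2=\frac{(1+\sigma)\mu+2\sigma}{1+3\sigma}=\frac{(1+\sigma)(z-D)}{1+3\sigma}.
\]
If $c_T^2=c^2$, the sum rule gives $c_S^2=c^2$ as well. Also $c^2<1$, because $\mu<1$. Equation (\ref{FT}) reads
\[
c_T^2(1-\sigma)=\mu+\sigma-\frac{\sigma}{\theta}\Big(z+\frac{\sigma_N}{\sigma}\Big),
\]
so the condition $c_T^2=c^2$ is equivalent to
\begin{equation}\label{ode}
\sigma_N=\sigma\left[-z+\theta\,\frac{z(3+\sigma)-4(1-\sigma)}{1+3\sigma}\right].
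\end{equation}
We need a solution for all real $N$ with $0<\sigma<1$ and $D<z$.

For $0<\sigma\leq1$ and $\theta\leq\frac18$, the square bracket lies between $-z-\frac12D$ and $-\frac58z$. Hence $\sigma$ decreases and stays positive. Since $2\sigma/(1+\sigma)^2\leq\frac12$, we also have $D_N\leq\frac12z+\frac14D$. At a point where $D=z$ we have $z<1$, and (\ref{zgrow}) gives
\begin{equation}\label{barrier}
D_N\leq\tfrac34z<z_N .
\end{equation}

Take a sequence $N_i$ decreasing to $-\infty$, and let $\sigma_i$ solve (\ref{ode}) for $N\geq N_i$ with $\sigma_i(N_i)=1$. By (\ref{barrier}), the corresponding $D_i$ stays below $z$. The $\sigma_i$ decrease with $i$, so they converge to a solution $\sigma$ on the whole line with $0\leq\sigma<1$ and $D\leq z$. This solution is positive at early times, since $z\to0$, and hence at all times. If $D=z$ at some point, (\ref{barrier}) would give $D>z$ just before it. Therefore $D<z$ everywhere.

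We conclude that $\G=m(1-\sigma)>0$, that $\G\Sigma+3\Theta^2=3\nu^2\sigma m^2>0$, and that $0<c_T^2=c_S^2<1$ at all times.
\end{proof}

This solution has $-1<p/\rho<\frac13$, the range that was associated with $\alpha=\beta=0$ in \cite{aa2}. When $\alpha GH^2\ll1$ it follows the standard sequence of decelerating and accelerating epochs. The departure from the speed of light obeys $1-c_T^2\leq1-\mu\leq2\alpha G|\dot H|/\pi$, which is negligible today for $\alpha$ of order one.

\section{Conclusion}

The pre-factors of the logarithmic corrected entropy-area relation have been constrained through the perturbations of the Horndeski theories that reproduce its Friedmann equations. Table \ref{tab} collects the outcome. The main results are:
\begin{itemize}
\item A non-degenerate realization requires $F$ to be cubic in $x$ or in $|x-x_0|^{1/2}$. Relation (\ref{ent}) is the first of these families, and it is realized for all $\alpha$ and $\beta$.
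\item A radiation era can be stable at arbitrarily high density if and only if $\beta=0$ and $\alpha\geq0$. For these values it can also be causal.
\item The values $\alpha=\beta=0$ proposed in \cite{aa1,aa2} are forced when the early equation of state is stiffer than radiation. They are not forced by radiation itself.
\end{itemize}

These statements have a definite scope. They assume a homogeneous, monotonic scalar and equations (\ref{fried}) valid for all matter and for an open range of curvature. Result \ref{R3} takes those equations to hold at arbitrarily high density, as in \cite{aa1,aa2}. It places no bound on $\beta$ if (\ref{ent}) is used only as a truncated low-curvature expansion. Stability here means the absence of ghost and gradient instabilities. In Result \ref{R4} the function $f$ is adapted to the given matter content, and the speeds tend to zero as $a\to0$. We have not shown that this branch is an attractor, nor computed the cutoff of its perturbation theory.

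\begin{table}[h]
\centering
\small
\begin{tabular}{|l|l|l|}
\hline
Pre-factors & Early radiation, $w=\frac13$ & Early stiff matter, $w>\frac13$\\ \hline
$\beta>0$, any $\alpha$ & density bounded & density bounded\\ \hline
$\beta<0$, any $\alpha$ & no stable realization & no stable realization\\ \hline
$\beta=0$, $\alpha<0$ & density bounded & density bounded\\ \hline
$\beta=0$, $\alpha>0$ & stable and causal realization exists & no stable realization\\ \hline
$\beta=0$, $\alpha=0$ & general relativity & general relativity\\ \hline
\end{tabular}
\caption{The flat entropy-corrected universe at high density, for all values of $\alpha$ and $\beta$.}\label{tab}
\end{table}

\begin{thebibliography}{99}
\bibitem{riess} A. G. Riess et al., Astron. J. 116, 1009 (1998).
\bibitem{perl} S. Perlmutter et al., Astrophys. J. 517, 565 (1999).
\bibitem{bek} J. D. Bekenstein, Phys. Rev. D 7, 2333 (1973).
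\bibitem{hawk} S. W. Hawking, Commun. Math. Phys. 43, 199 (1975).
\bibitem{jac} T. Jacobson, Phys. Rev. Lett. 75, 1260 (1995).
\bibitem{caikim} R. G. Cai \& S. P. Kim, JHEP 02, 050 (2005).
\bibitem{cch} R. G. Cai, L. M. Cao \& Y. P. Hu, JHEP 08, 090 (2008), arXiv:0807.1232.
\bibitem{km} R. K. Kaul \& P. Majumdar, Phys. Rev. Lett. 84, 5255 (2000).
\bibitem{dl} M. Domagala \& J. Lewandowski, Class. Quant. Grav. 21, 5233 (2004).
\bibitem{medved} A. J. M. Medved, Class. Quant. Grav. 22, 133 (2005).
\bibitem{review} E. N. Saridakis, G. G. Luciano, A. Lymperis \& E. C. Telali, arXiv:2609.28331.
\bibitem{rp} N. Radicella \& D. Pav\'on, arXiv:1006.3745.
\bibitem{kmz} T. S. Koivisto, D. F. Mota \& M. Zumalac\'arregui, arXiv:1011.2226.
\bibitem{aa1} N. Ahmed \& S. Z. Alamri, arXiv:1811.08864.
\bibitem{aa2} N. Ahmed \& S. Z. Alamri, arXiv:1902.08027.
\bibitem{horn} G. W. Horndeski, Int. J. Theor. Phys. 10, 363 (1974).
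\bibitem{kyy} T. Kobayashi, M. Yamaguchi \& J. Yokoyama, Prog. Theor. Phys. 126, 511 (2011).
\bibitem{lupang} H. L\"u \& Y. Pang, arXiv:2003.11552.
\bibitem{kob} T. Kobayashi, arXiv:2003.12771.
\bibitem{fern} P. G. S. Fernandes, arXiv:2105.04687.
\bibitem{alkac} G. Alkac, G. D. Ozen \& G. Suer, arXiv:2203.01811.
\bibitem{tsuji} S. Tsujikawa, arXiv:2505.20586.
\bibitem{qiu} J. Qiu, L.-W. Luo, C. Liu \& C.-Q. Geng, arXiv:2610.23628.
\bibitem{bm} J. Borissova \& J. Magueijo, arXiv:2603.17654.
\bibitem{ak} S. Akama \& T. Kobayashi, arXiv:1810.01863.
\bibitem{dft} A. De Felice \& S. Tsujikawa, JCAP 02, 007 (2012), arXiv:1110.3878.
\bibitem{mm} S. W. MacDowell \& F. Mansouri, Phys. Rev. Lett. 38, 739 (1977).
\bibitem{stealth} E. Ay\'on-Beato et al., arXiv:1307.6534.
\bibitem{lmr} M. Libanov, S. Mironov \& V. Rubakov, JCAP 08, 037 (2016).
\bibitem{kobnogo} T. Kobayashi, Phys. Rev. D 94, 043511 (2016).
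\end{thebibliography}
\end{document}
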